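\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\Ci}{\mathscr{C}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\Sone}{\mathbb{S}^1}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\sd}{\operatorname{sd}}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\title[Quenched limit theorems beyond small noise]{Quenched limit theorems for random U(1) extensions of expanding maps beyond small noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary: 37H12, 37D30, 60F05; Secondary: 37C30, 60F10}
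\keywords{Local limit theorem, large deviations, transfer operator, random dynamical system, partially hyperbolic map}

\begin{document}

\begin{abstract}
We prove quenched limit theorems for H\"older observables of random U(1) extensions of expanding maps on a closed manifold. The driving system is only assumed to be invertible and ergodic, and the maps need not be close to each other. Quenched mixing holds if and only if the rotation function is not cohomologous to a random constant, and it is then exponential. This condition alone gives a full large deviation principle. The central and local central limit theorems hold if, in addition, an explicit hitting time is integrable. This is automatic for independent or small noise, and no lower moment suffices. The local theorem needs no aperiodicity hypothesis: we determine all exceptional observables and their local limits. The results extend those of Chung, Nakano and Wittsten on small perturbations of partially captive maps of the two-torus.
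\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the statistics of random compositions of maps with a neutral direction. Let $\sigma$ be an invertible ergodic measure-preserving transformation of a probability space $(\Omega,\mathcal F,\PP)$, which we take to be complete. Given self-maps $T_\omega$ of a manifold $M$ and functions $g_\omega:M\to\R$, both measurable in $\omega$, put
\[
T^{(n)}_\omega=T_{\sigma^{n-1}\omega}\circ\dots\circ T_\omega,\qquad
(S_ng)_\omega=\sum_{j=0}^{n-1}g_{\sigma^j\omega}\circ T^{(j)}_\omega .
\]
A \emph{quenched} limit theorem describes the distribution of $(S_ng)_\omega$ for almost every fixed $\omega$. We write $S_n$ for $(S_ng)_\omega$, $\EE$ for the integral with respect to $\PP$, and $\mu(f)=\int f\,d\mu$.

For random expanding maps there is an extensive theory, developed among others by Kifer \cite{Kifer}, Hafouta and Kifer \cite{HK}, and Dragi\v cevi\'c et al.\ \cite{DFGV}. Dolgopyat and Hafouta \cite{DH} showed that for expanding maps of connected spaces the local limit theorem requires no aperiodicity assumption. Criteria that take non-uniform decay of correlations as their input are given in \cite{DS,Auer}.

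U(1) extensions of expanding maps are the simplest systems with a neutral direction. For a single such map, exponential mixing under a non-cohomology condition goes back to Dolgopyat \cite{D02}; see also \cite{BE,CH}, and \cite{Tsujii} for semiflows. Gou\"ezel \cite{Gou} proved the local limit theorem for aperiodic $\Ci^6$ observables. Castorrini and Fernando \cite{CF1,CF2} recently obtained limit theorems and higher order expansions for more general deterministic partially hyperbolic endomorphisms of $\mathbb T^2$.

In the random case, the results known to us are perturbative. Building on \cite{Faure,NW}, Chung, Nakano and Wittsten \cite{CNW} considered small random $\Ci^\infty$ perturbations of one map of $\mathbb T^2$ which is \emph{partially captive}, a generic condition \cite{NTW} that implies non-cohomology. For observables of high Sobolev regularity they proved exponential mixing, the central limit theorem, and large deviation asymptotics near the mean. They also proved a local central limit theorem conditional on a spectral hypothesis (L). Linear response in the same regime is studied in \cite{CN}.

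Here we remove the smallness of the noise, partial captivity and hypothesis (L). The main difficulty is that an orbit of $\sigma$ may contain arbitrarily long stretches during which the fibre does not mix at all. We show that the transfer operators contract by a definite factor each time a certain finite pattern of maps occurs, simultaneously at all fibre frequencies, and that nothing is lost between occurrences. We then derive the limit theorems from this intermittent contraction.

\subsection{Random U(1) extensions of expanding maps on a manifold}\label{ss:main}
Let $X$ be a closed connected smooth Riemannian manifold with normalized volume $dx$. Let $\Sone=\R/\Z$, $M=X\times\Sone$ and
\begin{equation}\label{eq:T}
T_\omega(x,s)=(E_\omega(x),\ s+\tau_\omega(x) \bmod 1),
\end{equation}
where $\omega\mapsto(E_\omega,\tau_\omega)\in\Ci^2(X,X)\times\Ci^1(X,\R)$ is measurable. Our standing assumption is that for some $\lambda>1$, $K_0<\infty$ and some compact set $\mathscr K\subset\Ci^1(X,\R)$, almost surely
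\begin{equation}\label{eq:standing}
|DE_\omega v|\ge\lambda|v|\quad(v\in TX),\qquad
\|DE_\omega\|_\infty+\|\nabla DE_\omega\|_\infty\le K_0,\qquad \tau_\omega\in\mathscr K .
\end{equation}
The degree of $E_\omega$ may depend on $\omega$. There are probability measures $\mu_\omega=h_\omega(x)\,dx\,ds$ with $(T_\omega)_*\mu_\omega=\mu_{\sigma\omega}$; their construction is recalled in Subsection \ref{ss:prelim}.

A \emph{random function} is a measurable map $\Omega\to\Ci^0(M,\R)$. For two random functions we write $f\sim f'$ if there are a random function $u$ and a real random variable $c$ such that almost surely
\begin{equation}\label{eq:cohom}
f_\omega-f'_\omega=u_{\sigma\omega}\circ T_\omega-u_\omega+c_\omega .
\end{equation}
Thus $\tau\sim0$ means that $\tau$ is cohomologous to a random constant.

Put $\tau^{(n)}_\omega=\sum_{j<n}\tau_{\sigma^j\omega}\circ E^{(j)}_\omega$ and fix $A>\sup_{f\in\mathscr K}\|df\|_\infty/(\lambda-1)$. For $\ell\ge1$, let $G_\ell$ be the set of $\omega$ for which there are a point $x$ and local inverse branches $y,y'$ of $E^{(\ell)}_\omega$ at $x$ with
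\begin{equation}\label{eq:G}
\big|d(\tau^{(\ell)}_\omega\circ y)(x)-d(\tau^{(\ell)}_\omega\circ y')(x)\big|>4A\lambda^{-\ell}.
\end{equation}
This is a $\Ci^1$-open condition on $\ell$ consecutive maps. It is a finite-time form of the non-integrability and transversality conditions of \cite{D98,Tsujii}. For a given set $G\subset\Omega$ we write
\[
N_n(\omega)=\#\{0\le j<n\mid\sigma^j\omega\in G\},\qquad H(\omega)=\min\{j\ge0\mid\sigma^j\omega\in G\}.
\]
Finally, let $\operatorname{Cor}_{n,\omega}(\varphi,v)=\mu_\omega(\varphi\cdot v\circ T^{(n)}_\omega)-\mu_\omega(\varphi)\mu_{\sigma^n\omega}(v)$.

\begin{mainthm}[Exponential decay of correlations]\label{A}
The following are equivalent.
\begin{enumerate}
\item $\tau\not\sim0$.
\item $\PP(G_\ell)>0$ for some $\ell$.
\item Almost surely, $\operatorname{Cor}_{n,\omega}(\varphi,v)\to0$ for all continuous $\varphi$ and $v$.
\end{enumerate}
If $G=G_\ell$ has positive measure and $\alpha\in(0,1]$, there are constants $C>0$ and $\rho\in(0,1)$ such that almost surely, for all $n$, $\varphi$ and $v$,
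\begin{equation}\label{eq:decay}
|\operatorname{Cor}_{n,\omega}(\varphi,v)|\le C\rho^{N_n(\omega)}\|\varphi\|_{\Ci^\alpha}\|v\|_{L^1}.
\end{equation}
\end{mainthm}

Since $N_n/n\to\PP(G)$, the decay is exponential. It is uniform in $\omega$ if $H$ is bounded.

In the next three theorems we assume $\tau\not\sim0$ and fix any $G=G_\ell$ of positive measure. We let $g$ be an \emph{observable}, by which we mean a random function that is essentially bounded in $\Ci^\alpha(M)$ for some $\alpha\in(0,1]$ and satisfies $\mu_\omega(g_\omega)=0$. Set
\begin{equation}\label{eq:V}
V=\EE\,\mu_\omega(g_\omega^2)+2\sum_{n\ge1}\EE\,\mu_\omega\big(g_\omega\cdot g_{\sigma^n\omega}\circ T^{(n)}_\omega\big).
\end{equation}

\begin{mainthm}[Central limit theorem]\label{Bthm}
Suppose $\EE H<\infty$. Then \eqref{eq:V} converges absolutely, $V\ge0$, and $V=0$ if and only if $g\sim0$. If $V>0$, then almost surely the law of $S_n/\sqrt n$ under $\mu_\omega$ converges to $\mathcal N(0,V)$. If moreover $H$ is bounded, then almost surely, with $V_n=\mu_\omega(S_n^2)$,
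\[
\sup_{a\in\R}\Big|\mu_\omega\big(S_n\le a\sqrt{V_n}\big)-\frac1{\sqrt{2\pi}}\int_{-\infty}^ae^{-y^2/2}dy\Big|=O(n^{-1/2}).
\]
\end{mainthm}

\begin{mainthm}[Large deviation principle]\label{C}
With no assumption on $H$, there is a non-random convex lower semicontinuous function $I:\R\to[0,\infty]$, vanishing exactly at $0$, such that almost surely, for every Borel set $J\subset\R$,
\[
-\inf_{\operatorname{int}J}I\le\liminf_{n\to\infty}\frac1n\log\mu_\omega\Big(\frac{S_n}n\in J\Big)
\le\limsup_{n\to\infty}\frac1n\log\mu_\omega\Big(\frac{S_n}n\in J\Big)\le-\inf_{\overline J}I .
\]
If $g\not\sim0$, then $I$ is finite near $0$, so that $\frac1n\log\mu_\omega(S_n>n\delta)\to-I(\delta)$ for small $\delta>0$. If moreover $H$ is bounded, then $I$ is real analytic and strictly convex near $0$.
\end{mainthm}

We call $g$ \emph{resonant} if $g\sim B\tau$ for some real $B\ne0$. The number $B$ is unique, because $\tau\not\sim0$. In this case take $u,c$ from \eqref{eq:cohom} with $f=g$ and $f'=B\tau$. Put $c^{(n)}_\omega=\sum_{j<n}c_{\sigma^j\omega}$ and $\Phi_\omega(x,s)=Bs+u_\omega(x,s)\bmod B$, and define a periodic measure $\mathfrak m_{n,\omega}$ on $\R$ by
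\[
\int F\,d\mathfrak m_{n,\omega}=|B|\iint\sum_{k\in\Z}F\big(kB+c^{(n)}_\omega+\Phi_{\sigma^n\omega}(z')-\Phi_\omega(z)\big)\,\mu_\omega(dz)\,\mu_{\sigma^n\omega}(dz').
\]

\begin{mainthm}[Local central limit theorem]\label{D}
Suppose $\EE H<\infty$ and $V>0$. The following holds almost surely.
\begin{enumerate}
\item If $g$ is not resonant, then for every bounded interval $J$,
\[
\sup_{a\in\R}\Big|\sqrt{2\pi nV}\,\mu_\omega(S_n-a\in J)-e^{-\frac{a^2}{2nV}}|J|\Big|\to0 .
\]
\item If $g$ is resonant, then for every continuous $F$ with compact support,
\[
\sup_{a\in\R}\Big|\sqrt{2\pi nV}\,\mu_\omega\big(F(S_n-a)\big)-e^{-\frac{a^2}{2nV}}\int F(y-a)\,\mathfrak m_{n,\omega}(dy)\Big|\to0 .
\]
\end{enumerate}
\end{mainthm}

Appendix \ref{app} discusses the hypothesis on $H$. For small random perturbations of any map whose rotation function is not cohomologous to a constant, one can take $H=0$. Hence the theorems above contain Theorems A--D of \cite{CNW}. For independent identically distributed maps, $\tau\not\sim0$ already implies $\EE H<\infty$. On the other hand, the central limit theorem can fail when $\EE H^\eta<\infty$ for every $\eta<1$.

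\begin{rmk}
The second case of Theorem \ref{D} is needed. Let $u=\eta\sin2\pi s$ and $g_\omega=\tau_\omega-\mu_\omega(\tau_\omega)+u\circ T_\omega-u$. Then $g\not\sim0$, and the measures $\mathfrak m_{n,\omega}$ are translates of one $1$-periodic measure. Its first Fourier coefficient has modulus $|\int e^{2\pi i(s+u)}ds|^2=\pi^2\eta^2+O(\eta^3)$. So the classical local limit theorem fails for small $\eta\neq0$.

For $\eta=0$ the classical theorem holds but condition (L) fails, because of the eigenfunction $e^{2\pi is}$. This eigenfunction is noted for a single map in \cite{CF2}. It shows that non-resonance has to be added to the sufficient conditions for (L) in \cite[\S2.5]{CNW}.
\end{rmk}

Section \ref{s:abstract} formulates limit theorems for an abstract class of random maps. Section \ref{s:verify} shows that \eqref{eq:T} belongs to this class and deduces Theorems \ref{A}--\ref{D}; the key estimate is Lemma \ref{l:key}. The abstract theorems are proved in Section \ref{s:proofs}.

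\section{Limit theorems under a recurrent spectral gap}\label{s:abstract}

\subsection{The abstract setting}
In this section $M$ is any closed connected Riemannian manifold, of dimension $D$. Let $T_\omega$ be $\Ci^1$ local diffeomorphisms of $M$, and let $\mu_\omega$ be probability measures with positive continuous densities $h_\omega$. We assume that both depend measurably on $\omega$ and that $(T_\omega)_*\mu_\omega=\mu_{\sigma\omega}$. The normalized transfer operators are
\[
P^{(n)}_\omega\varphi(z)=\sum_{T^{(n)}_\omega\zeta=z}p^{(n)}_\omega(\zeta)\varphi(\zeta),\qquad
p^{(n)}_\omega=\frac{h_\omega}{h_{\sigma^n\omega}\circ T^{(n)}_\omega\,|\det DT^{(n)}_\omega|}.
\]
They form a cocycle generated by $P_\omega=P^{(1)}_\omega$, and
\[
P^{(n)}_\omega1=1,\qquad \mu_{\sigma^n\omega}(v\,P^{(n)}_\omega\varphi)=\mu_\omega(\varphi\cdot v\circ T^{(n)}_\omega).
\]
Thus $(P^{(n)}_\omega\varphi)\circ T^{(n)}_\omega$ is the conditional expectation of $\varphi$ given $T^{(n)}_\omega$.

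\begin{dfn}[Admissibility]
Condition (A) holds if there is a constant $C$ such that almost surely $C^{-1}\le h_\omega\le C$, $\|DT_\omega\|_\infty\le C$, and the following is true for all $n$. Every local inverse branch $\zeta$ of $T^{(n)}_\omega$ is locally $C$-Lipschitz, and so is $\log p^{(n)}_\omega\circ\zeta$.
\end{dfn}

In particular $p^{(n)}_\omega\ge p_*^n$ for a constant $p_*>0$.

\begin{dfn}[Recurrent spectral gap]
Let $\PP(G)>0$. Condition (RG) holds with respect to $G$ if for all $\beta\in(0,1)$ and $q\in(2,\infty)$ there are $C>0$ and $\rho\in(0,1)$ such that almost surely
\[
\|P^{(n)}_\omega\varphi-\mu_\omega(\varphi)\|_{W^{\beta,q}}\le C\rho^{N_n(\omega)}\|\varphi\|_{W^{\beta,q}}
\]
for all $n\ge0$ and all $\varphi$ in the fractional Sobolev space $W^{\beta,q}(M)$.
\end{dfn}

The case $G=\Omega$ corresponds to the uniform gap condition of \cite{CNW}. Observables, the relation $\sim$ and the number $V$ are defined as in Subsection \ref{ss:main}.

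Given an observable $g$ with exponent $\alpha$, fix $\beta\in(0,\alpha)$ and $q>\max\{2,D/\beta\}$. Equip $\B=W^{\beta,q}(M)$ with the norm
\[
\|\varphi\|=\|\varphi\|_\infty+[\varphi],\qquad
[\varphi]^q=\iint\frac{|\varphi(z)-\varphi(z')|^q}{d(z,z')^{D+\beta q}}\,dz\,dz' .
\]
The fractional Morrey inequality \cite[Theorem 8.2]{DPV} states that
\begin{equation}\label{eq:morrey}
|\varphi(z)-\varphi(z')|\le C[\varphi]\,d(z,z')^{\beta-D/q}.
\end{equation}
So our norm is equivalent to the usual one, and $\B$ embeds compactly in $\Ci^0(M)$. The space $\B$ is separable and contains $\Ci^\alpha(M)$ continuously. The seminorm is lower semicontinuous under uniform convergence and satisfies
\begin{equation}\label{eq:product}
[\varphi\psi]\le\|\psi\|_\infty[\varphi]+\|\varphi\|_\infty[\psi],\qquad [e^{if}]\le[f]\quad(f\text{ real}).
\end{equation}
Under (A), for each fixed $n$ the norm $\|S_n\|$ is bounded uniformly in $\omega$. Applying (RG) to $\varphi$ minus one of its values gives, with some $C_0\ge1$,
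\begin{equation}\label{eq:gap}
\|P^{(n)}_\omega\varphi-\mu_\omega(\varphi)\|\le C_0\rho^{N_n(\omega)}[\varphi].
\end{equation}
By density, almost surely
\begin{equation}\label{eq:unif}
\|P^{(n)}_\omega\varphi-\mu_\omega(\varphi)\|_\infty\to0\quad\text{for all }\varphi\in\Ci^0(M).
\end{equation}

\subsection{Limit theorems}
In this subsection we assume (A) and (RG), and $g$ is an observable.

\begin{thm}\label{t:BC}
The statements of Theorems \ref{Bthm} and \ref{C} hold. Moreover, if \eqref{eq:cohom} holds with $f=g$ and $f'=0$, then $u_\omega\in\B$ almost surely.
\end{thm}

For $\theta\in\mathbb C$ define the twisted cocycle by $P^{(n)}_{\theta,\omega}\varphi=P^{(n)}_\omega(e^{\theta S_n}\varphi)$. For imaginary $\theta$ it does not increase the supremum norm. Let $\mathcal U_g$ be the set of $t\in\R$ for which there are measurable families of functions $\psi_\omega\in\B$ and numbers $\kappa_\omega$, all of modulus one, such that almost surely
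\begin{equation}\label{eq:eigen}
e^{itg_\omega}\psi_\omega=\kappa_\omega\,\psi_{\sigma\omega}\circ T_\omega .
\end{equation}
By \eqref{eq:product}, $\mathcal U_g$ is a group. For each $t\in\mathcal U_g$ fix a solution, taking $\psi=\kappa=1$ for $t=0$, and put
\[
\Gamma_{n,\omega}(t)=\Big(\prod_{j<n}\kappa_{\sigma^j\omega}\Big)\,\mu_\omega(\overline{\psi_\omega})\,\mu_{\sigma^n\omega}(\psi_{\sigma^n\omega}).
\]
The next theorem replaces hypothesis (L). For random expanding maps, compare \cite{DFGV}.

\begin{thm}\label{t:L}
For every compact $J\subset\R\setminus\mathcal U_g$ there are $\rho_J<1$ and a finite random variable $C_\omega$ such that almost surely $\|P^{(n)}_{it,\omega}\|\le C_\omega\rho_J^n$ for all $t\in J$ and $n\ge0$.
\end{thm}

We call a Schwartz function $F$ \emph{band-limited} if $\hat F(t)=\int e^{-ity}F(y)\,dy$ has compact support.

\begin{thm}\label{t:local}
Suppose $\EE H<\infty$ and $V>0$. Then $\mathcal U_g$ is discrete. Almost surely, for every band-limited $F$ and uniformly in $a\in\R$,
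\[
\sqrt{2\pi nV}\,\mu_\omega\big(F(S_n-a)\big)=e^{-\frac{a^2}{2nV}}\sum_{t\in\mathcal U_g}\hat F(t)e^{-ita}\,\Gamma_{n,\omega}(t)+o(1).
\]
\end{thm}

\subsection{Application to random U(1) extensions}

\begin{thm}\label{t:verify}
Let $T$ satisfy \eqref{eq:T} and \eqref{eq:standing}, and suppose $\PP(G_\ell)>0$.
\begin{enumerate}
\item Conditions $(\mathrm A)$ and $(\mathrm{RG})$ hold with $G=G_\ell$.
\item Let $g\not\sim0$ be an observable. Then $\mathcal U_g=\{0\}$ if $g$ is not resonant, and $\mathcal U_g=\frac{2\pi}B\Z$ if $g\sim B\tau$.
\end{enumerate}
\end{thm}

Theorems \ref{Bthm} and \ref{C} follow at once from Theorems \ref{t:BC} and \ref{t:verify}(1).

\section{Hypothesis verification}\label{s:verify}

In this section $T$ is given by \eqref{eq:T}. We discard an invariant null set so that \eqref{eq:standing} holds for all $\omega$. Constants $C$ do not depend on $\omega$, on the time $n$, or on the fibre frequency $\nu$.

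\subsection{Preliminaries and condition (A)}\label{ss:prelim}
We first recall the standard construction of $h_\omega$. Let $\mathcal L_\omega$ be the transfer operator of $E_\omega$ with respect to $dx$. Let $\mathscr D_r$ be the set of probability densities on $X$ with $r$-Lipschitz logarithm. Its elements take values between $e^{-r\operatorname{diam}X}$ and $e^{r\operatorname{diam}X}$.

By \eqref{eq:standing}, $\mathcal L_\omega\mathscr D_r\subset\mathscr D_{r'}$ with $r'=(r+C)/\lambda$. Fix $r$ so large that $r'<r$. There is $\eta>0$ such that $(f-\eta)/(1-\eta)\in\mathscr D_r$ for all $f\in\mathscr D_{r'}$. Hence $\mathcal L_\omega$ maps a difference of two elements of $\mathscr D_r$ to $1-\eta$ times another such difference. Every real Lipschitz $f$ with zero integral is such a difference multiplied by at most $C\|f\|_{\rm Lip}$. It follows that $h_\omega=\lim_n\mathcal L^{(n)}_{\sigma^{-n}\omega}1\in\mathscr D_r$ exists, that $\mathcal L_\omega h_\omega=h_{\sigma\omega}$, and that
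\begin{equation}\label{eq:base}
\Big\|\mathcal L^{(n)}_\omega f-h_{\sigma^n\omega}\int f\,dx\Big\|_\infty\le C(1-\eta)^n\|f\|_{\rm Lip}.
\end{equation}

The inverse branches $y_a$ of the covering $E^{(n)}_\omega$ are defined on every ball of radius less than the injectivity radius. To each branch we attach a weight and a \emph{slope}:
\[
p_a=\frac{h_\omega\circ y_a\;|\det Dy_a|}{h_{\sigma^n\omega}},\qquad \xi_a=d(\tau^{(n)}_\omega\circ y_a).
\]
We have $\sum_ap_a=1$. The chain rule and summation of geometric series give
\begin{equation}\label{eq:branch}
\|Dy_a\|\le\lambda^{-n},\qquad\|\nabla Dy_a\|\le C\lambda^{-n},\qquad |dp_a|\le Cp_a,\qquad|\xi_a|\le A .
\end{equation}
Here $p_a$ is Lipschitz and its derivative is taken almost everywhere. If $y'$ is an inverse branch of $E^{(j)}_{\sigma^{-j}\omega}$ with slope $\xi'$, then
\begin{equation}\label{eq:extend}
y'\circ y_a\ \text{ has slope }\ \xi_a+y_a^*\xi',\qquad\text{and}\quad|y_a^*\xi'|\le A\lambda^{-n}.
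\end{equation}
The inverse branches of $T^{(n)}_\omega$ are $(x,s)\mapsto(y_ax,\,s-\tau^{(n)}_\omega(y_ax))$. Thus \eqref{eq:branch} implies (A), and
\begin{equation}\label{eq:P}
P^{(n)}_\omega\varphi(x,s)=\sum_ap_a(x)\,\varphi\big(y_ax,\,s-\tau^{(n)}_\omega(y_ax)\big).
\end{equation}

For $\nu\in2\pi\Z$, this operator maps $\psi(x)e^{i\nu s}$ to $Q^{(n)}_{\nu,\omega}\psi(x)e^{i\nu s}$, where
\[
Q^{(n)}_{\nu,\omega}\psi=\sum_ap_af_a,\qquad f_a=e^{-i\nu\tau^{(n)}_\omega\circ y_a}\;\psi\circ y_a .
\]
Note that
\begin{equation}\label{eq:df}
df_a=-i\nu\xi_af_a+e_a,\qquad|e_a|\le\lambda^{-n}|d\psi|\circ y_a .
\end{equation}
Write $|\cdot|_\omega$ for the norm of $L^2(h_\omega dx)$. By Jensen's inequality there is $C_1\ge1$ such that
\begin{equation}\label{eq:LYQ}
|Q^{(n)}_{\nu,\omega}\psi|_{\sigma^n\omega}\le|\psi|_\omega,\qquad
|dQ^{(n)}_{\nu,\omega}\psi|_{\sigma^n\omega}\le\lambda^{-n}|d\psi|_\omega+C_1\max\{1,|\nu|\}\,|\psi|_\omega .
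\end{equation}

\subsection{Condition (RG)}
Fix $\ell$ and let $G=G_\ell$. We first show that shortly after a visit to $G$ the slopes are spread out at every point, whatever happened before the visit.

\begin{lem}\label{l:spread}
There are $m_0\ge1$ and $v_*>0$ with the following property. If $j\ge0$, $\sigma^j\omega\in G$ and $n=j+\ell+m_0$, then the branches of $E^{(n)}_\omega$ satisfy
\[
\sum_ap_a(x)\,|\xi_a(x)-\xi|^2\ge v_*\qquad\text{for all }x\in X,\ \xi\in T^*_xX .
\]
\end{lem}

\begin{proof}
Since $\mathscr K$ is compact, the slopes of branches of length $\ell$ are equicontinuous. So two branches $y_1,y_2$ of $E^{(\ell)}_{\sigma^j\omega}$ have slopes differing by at least $3A\lambda^{-\ell}$ on a ball $U$ whose radius $r_0$ does not depend on $\omega$ or $j$. Choose $m_0$ with $\lambda^{-m_0}\operatorname{diam}X<r_0$. By lifting a geodesic from the image of the centre of $U$ to $x$, we find a branch $y$ of $E^{(m_0)}_{\sigma^{j+\ell}\omega}$ with $y(x)\in U$.

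For $k=1,2$, let $J_k$ be the set of branches of $E^{(n)}_\omega$ of the form $y'\circ y_k\circ y$. Each $J_k$ has total weight at least $p_*^{\ell+m_0}$. Using \eqref{eq:extend} twice, we get
\[
|\xi_a(x)-\xi_b(x)|\ge K_0^{-m_0}(3A\lambda^{-\ell}-2A\lambda^{-\ell})=:d_0\qquad(a\in J_1,\ b\in J_2).
\]
Hence, for at least one $k$, all slopes in $J_k$ are at distance at least $d_0/2$ from $\xi$. Take $v_*=p_*^{\ell+m_0}d_0^2/4$.
\end{proof}

Cancellation between branches with different slopes is the mechanism of \cite{D98}, and it is exploited through oscillatory integrals in \cite{Tsujii,BE}. In the following version the error in the integration by parts is controlled by the loss of $L^2$ norm itself. For this reason it needs neither large $\nu$ nor times of order $\log|\nu|$.

\begin{lem}\label{l:key}
There is $C_2\ge1$ such that for $\omega$ and $n$ as in Lemma \ref{l:spread}, all $\nu\in2\pi\Z\setminus\{0\}$ and all $\psi\in W^{1,2}(X)$,
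\[
|\psi|_\omega\le C_2\Big(\Delta+\frac{\lambda^{-n}}{|\nu|}|d\psi|_\omega\Big),\qquad\text{where}\quad
\Delta=\big(|\psi|_\omega^2-|Q^{(n)}_{\nu,\omega}\psi|^2_{\sigma^n\omega}\big)^{1/2}.
\]
\end{lem}

\begin{proof}
We may assume that $\psi$ is smooth. Put $h=h_{\sigma^n\omega}$. For a quantity $Z_{ab}$ indexed by pairs of branches, put $\mathcal E[Z_{ab}]=\int\sum_{a,b}p_ap_bZ_{ab}\,h\,dx$. Then
\[
\mathcal E[|f_a|^2]=|\psi|^2_\omega,\qquad\mathcal E[|f_a-f_b|^2]=2\Delta^2,\qquad\mathcal E[|e_a|^2]\le\lambda^{-2n}|d\psi|^2_\omega .
\]
Let $F_{ab}=(f_a-f_b)\overline{f_b}$. By \eqref{eq:df} and the Cauchy--Schwarz inequality,
\begin{gather*}
\mathcal E[|F_{ab}|]\le\sqrt2\,\Delta\,|\psi|_\omega,\\
dF_{ab}=-i\nu(\xi_a-\xi_b)f_a\overline{f_b}+r_{ab},\qquad\mathcal E[|r_{ab}|]\le4\lambda^{-n}|d\psi|_\omega|\psi|_\omega .
\end{gather*}

The slopes are only continuous, so we smooth them. Let $\eta=\min\{A,v_*/(8A)\}$. Choose a finite set of smooth functions that approximates every element of $\mathscr K$ within $(\lambda-1)\eta$ in $\Ci^1$. Define $\tilde\xi_a$ in the same way as $\xi_a$, with each $\tau_{\sigma^k\omega}$ replaced by an approximant from this set. By \eqref{eq:branch}, $|\tilde\xi_a-\xi_a|\le\eta$ and $|\nabla\tilde\xi_a|\le C$, uniformly in $n$.

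Identify covectors with vectors and put $Y_{ab}=h\,p_ap_b(\tilde\xi_a-\tilde\xi_b)$. Then $|\operatorname{div}Y_{ab}|\le Ch\,p_ap_b$. The sum $\sum_{a,b}F_{ab}Y_{ab}$ does not depend on the labelling of the branches. It is therefore a globally defined Lipschitz vector field, and its divergence has integral zero. This gives
\[
\big|\mathcal E[\langle dF_{ab},\tilde\xi_a-\tilde\xi_b\rangle]\big|\le C\,\mathcal E[|F_{ab}|].
\]
With $w_{ab}=\langle\xi_a-\xi_b,\tilde\xi_a-\tilde\xi_b\rangle$, we obtain
\[
|\nu|\,\big|\mathcal E[w_{ab}f_a\overline{f_b}]\big|\le C\big(\Delta+\lambda^{-n}|d\psi|_\omega\big)|\psi|_\omega .
\]

On the other hand, $f_a\overline{f_b}=|f_b|^2+F_{ab}$, $|w_{ab}|\le8A^2$ and $w_{ab}\ge|\xi_a-\xi_b|^2-v_*/2$. Lemma \ref{l:spread} with $\xi=\xi_b$ therefore gives
\[
\big|\mathcal E[w_{ab}f_a\overline{f_b}]\big|\ge\tfrac12v_*|\psi|_\omega^2-C\Delta|\psi|_\omega .
\]
Since $|\nu|\ge1$, the last two inequalities prove the lemma.
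\end{proof}

\begin{prop}\label{p:W12}
There are $C>0$ and $\rho<1$ such that for all $\omega$, $n$ and $\varphi$,
\[
\|P^{(n)}_\omega\varphi-\mu_\omega(\varphi)\|_{W^{1,2}(M)}\le C\rho^{N_n(\omega)}\|\varphi\|_{W^{1,2}(M)}.
\]
\end{prop}

\begin{proof}
For $\nu\ne0$ we use the norms
\[
\|\psi\|_{\nu,\omega}=\max\Big\{|\psi|_\omega,\ \frac{|d\psi|_\omega}{4C_1|\nu|}\Big\}.
\]
By \eqref{eq:LYQ}, every $Q^{(n)}_{\nu,\omega}$ has norm at most $5/4$ from $\|\cdot\|_{\nu,\omega}$ to $\|\cdot\|_{\nu,\sigma^n\omega}$.

Fix $n_1$ with $\lambda^{-n_1}\le(16C_1C_2)^{-1}$. Suppose that $j\ge n_1$, $\sigma^j\omega\in G$, $n=j+\ell+m_0$ and $\|\psi\|_{\nu,\omega}=1$. By \eqref{eq:LYQ}, the second entry in the norm of $Q^{(n)}_{\nu,\omega}\psi$ is at most $1/2$. If $|\psi|_\omega\le1/2$, so is the first. Otherwise Lemma \ref{l:key} gives $1/2\le C_2\Delta+1/4$, so $\Delta\ge1/(4C_2)$. In both cases
\begin{equation}\label{eq:contract}
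\|Q^{(n)}_{\nu,\omega}\psi\|_{\nu,\sigma^n\omega}\le\rho_0:=\big(1-(4C_2)^{-2}\big)^{1/2}.
\end{equation}

Now let $\omega$ and $n$ be arbitrary, and put $n_0=n_1+\ell+m_0$. Among the times of visits to $G$ in $[n_1,n-\ell-m_0]$, choose greedily $j_1<\dots<j_k$ with gaps at least $n_0$. Then $N_n(\omega)\le n_0(k+1)$. Cut $[0,n]$ at the times $j_i+\ell+m_0$. The bound \eqref{eq:contract} applies to each of the first $k$ pieces. So $Q^{(n)}_{\nu,\omega}$ has norm at most $\frac54\rho_0^k\le C\rho_0^{N_n(\omega)/n_0}$, uniformly in $\nu\ne0$.

For $\nu=0$, let $\int\psi h_\omega\,dx=0$, and note that $Q^{(n)}_{0,\omega}\psi=\mathcal L^{(n)}_\omega(h_\omega\psi)/h_{\sigma^n\omega}$. The unit ball of $W^{1,2}(X)$ is precompact in $L^2$, and Lipschitz functions are dense in $L^2$. So \eqref{eq:base} and \eqref{eq:LYQ} give $|Q^{(n)}_{0,\omega}\psi|_{\sigma^n\omega}\le\epsilon_n\|\psi\|_{W^{1,2}}$, with $\epsilon_n\to0$ independent of $\omega$. Applying \eqref{eq:LYQ} over $n$ further steps, we get
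\[
\|Q^{(2n)}_{0,\omega}\psi\|_{W^{1,2}}\le C(\lambda^{-n}+\epsilon_n)\|\psi\|_{W^{1,2}}.
\]
The factor is at most $1/2$ for some $n$, and zero mean is preserved. Hence this mode decays exponentially in $n\ge N_n(\omega)$.

Finally, for $\varphi=\sum_\nu\varphi_\nu(x)e^{i\nu s}$, the quantity $\|\varphi\|^2_{W^{1,2}(M)}$ is uniformly comparable to $\|\varphi_0\|^2_{W^{1,2}(X)}+\sum_{\nu\ne0}\nu^2\|\varphi_\nu\|^2_{\nu,\omega}$. Summing over $\nu$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:verify}(1)]
It remains to prove (RG). As in \cite{DD}, we transfer the gap to other spaces by interpolation. By \eqref{eq:branch} and \eqref{eq:P},
\[
|dP^{(n)}_\omega\varphi|\le CP^{(n)}_\omega(|\varphi|+|d\varphi|).
\]
So the operators $\varphi\mapsto P^{(n)}_\omega\varphi-\mu_\omega(\varphi)$ are uniformly bounded on $L^q$ and on $W^{1,2q}$. We use the identities
\[
W^{1,q}=[W^{1,2},W^{1,2q}]_\vartheta,\qquad W^{\beta,q}=(L^q,W^{1,q})_{\beta,q},
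\]
where $\vartheta\in(0,1)$ is given by $\frac1q=\frac{1-\vartheta}2+\frac\vartheta{2q}$. They are proved in \cite[Chapter 6]{BL} for $\R^D$ and pass to $M$ by a partition of unity. With Proposition \ref{p:W12}, they bound the operator norm by $C\rho^{(1-\vartheta)N_n}$ on $W^{1,q}$, and then by $C\rho^{\beta(1-\vartheta)N_n}$ on $W^{\beta,q}$.
\end{proof}

\subsection{The cohomological dichotomy}
The deterministic form of the first argument below is well known; see \cite{AGY,Tsujii}.

\begin{proof}[Proof of Theorem \ref{A}]
If (2) holds, then \eqref{eq:gap} gives \eqref{eq:decay}, and \eqref{eq:unif} gives (3).

Next suppose that all $G_\ell$ are null. We show that $\tau\sim0$. Let $u_{n,\omega}\in\Ci^1(X)$ be the arithmetic mean of $\tau^{(n)}_{\sigma^{-n}\omega}\circ y_a$ over all branches of $E^{(n)}_{\sigma^{-n}\omega}$, minus its value at a base point. Almost surely, all slopes of these branches are within $4A\lambda^{-n}$ of $du_{n,\omega}$. By \eqref{eq:extend}, $|du_{n',\omega}-du_{n,\omega}|\le5A\lambda^{-n}$ for $n'\ge n$. So $u_{n,\omega}$ converges in $\Ci^1$ to some $u_\omega$, and all the slopes converge uniformly to $du_\omega$.

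If $y$ is a branch of $E_\omega$, then $y_a\circ y$ has slope $y^*(d\tau_\omega+\xi_a)$. In the limit, $du_{\sigma\omega}=y^*(d\tau_\omega+du_\omega)$. Thus $\tau_\omega+u_\omega-u_{\sigma\omega}\circ E_\omega$ is constant. This proves that (1) implies (2).

Finally suppose $\tau\sim0$. Averaging \eqref{eq:cohom} over $s$, we may assume that $u_\omega$ depends only on $x$. Then $\psi_\omega=e^{2\pi i(s-u_\omega)}$ satisfies $\mu_\omega(\psi_\omega)=0$ and $\psi_{\sigma\omega}\circ T_\omega=e^{2\pi ic_\omega}\psi_\omega$. Since $\Ci^0(M)$ is separable, Poincar\'e recurrence shows that almost surely $\|\psi_{\sigma^n\omega}-\psi_\omega\|_\infty\le1/2$ for infinitely many $n$. For these $n$ we have $|\operatorname{Cor}_{n,\omega}(\overline{\psi_\omega},\psi_\omega)|\ge1/2$. So (3) implies (1).
\end{proof}

\subsection{Resonant observables}

\begin{proof}[Proof of Theorem \ref{t:verify}(2)]
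Let $t\in\mathcal U_g\setminus\{0\}$. By \eqref{eq:eigen}, the winding number of $s\mapsto\psi_\omega(x,s)$ is $\sigma$-invariant, so it is almost surely a constant $k$. The functions $\tilde\psi_\omega=e^{-2\pi iks}\psi_\omega$ do not wind along the fibre, and
\begin{equation}\label{eq:tilde}
e^{i(tg_\omega-2\pi k\tau_\omega)}\tilde\psi_\omega=\kappa_\omega\,\tilde\psi_{\sigma\omega}\circ T_\omega .
\end{equation}

Let $w_\omega:H_1(X,\Z)\to\Z$ be the winding number of $\tilde\psi_\omega(\cdot,0)$. Since $T_\omega$ is homotopic to $E_\omega\times\mathrm{id}$, \eqref{eq:tilde} gives $w_\omega=w_{\sigma^n\omega}\circ(E^{(n)}_\omega)_*$. Since $\tilde\psi_\omega(\cdot,0)$ is homotopic to a smooth map, $|w_\omega(\gamma)|\le C_\omega\operatorname{length}(\gamma)$ for all cycles $\gamma$.

Let $\gamma$ be a smooth loop and let $d_n$ be the number of sheets of $E^{(n)}_\omega$. The lifts of $\gamma$ form a cycle of length at most $d_n\lambda^{-n}\operatorname{length}(\gamma)$ whose image is $d_n\gamma$. Hence
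\[
|w_{\sigma^n\omega}(\gamma)|\le C_\omega\lambda^{-n}\operatorname{length}(\gamma).
\]
For large $n$, the integer on the left vanishes on a finite set of generators. So $w_{\sigma^n\omega}=0$, and therefore $w_\omega=0$.

It follows that $\tilde\psi_\omega=e^{itu_\omega}$ for a random function $u$, which we normalize by requiring $tu_\omega\in[0,2\pi)$ at a base point. As $M$ is connected, \eqref{eq:tilde} now gives $g\sim(2\pi k/t)\tau$. We have $k\ne0$ because $g\not\sim0$. So $g$ is resonant and $t\in\frac{2\pi}B\Z$.

Conversely, let $g\sim B\tau$ and $t\in\frac{2\pi}B\Z$. The last assertion of Theorem \ref{t:BC}, applied to the centering of $g-B\tau$, gives $u_\omega\in\B$. Since $\Phi_{\sigma\omega}\circ T_\omega-\Phi_\omega=g_\omega-c_\omega \bmod B$, equation \eqref{eq:eigen} holds with
\begin{equation}\label{eq:psi}
\psi_\omega=e^{it\Phi_\omega}\in\B,\qquad\kappa_\omega=e^{itc_\omega}.
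\end{equation}
Hence $t\in\mathcal U_g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
In the non-resonant case let $\mathfrak m_{n,\omega}$ be Lebesgue measure. In the resonant case use \eqref{eq:psi} and the Poisson formula
\[
|B|\sum_{k\in\Z}F(y+kB)=\sum_{t\in\frac{2\pi}B\Z}\hat F(t)e^{ity}.
\]
In both cases the sum in Theorem \ref{t:local} equals $\int F(y-a)\,\mathfrak m_{n,\omega}(dy)$. So the convergence displayed in (2) holds for band-limited $F$.

The measures $\mathfrak m_{n,\omega}$ give uniformly bounded mass to unit intervals. Testing with a band-limited $F\ge1_{[0,1]}$ shows that, for fixed $\omega$, the same is true of $\sqrt n$ times the law of $S_n$. Let $F$ be continuous with compact support and let $\epsilon>0$. Convolution with a concentrated band-limited kernel gives a band-limited $F_1$ with $|F-F_1|(y)\le\epsilon/(1+y^2)$. Replacing $F$ by $F_1$ changes both terms by $O(\epsilon)$, uniformly in $n$ and $a$, so the convergence holds for $F$. Statement (1) follows by approximating $1_J$ from above and below.
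\end{proof}

\section{Proofs of Theorems \ref{t:BC}, \ref{t:L} and \ref{t:local}}\label{s:proofs}

We work in the setting of Section \ref{s:abstract} and use two consequences of the ergodic theorem repeatedly. First, a finite random variable is bounded along a subsequence of almost every forward or backward orbit. Second, let $\PP(\Omega')>0$ and $L\ge1$, and choose greedily the times $j_1<j_2<\cdots$ of visits to $\Omega'$ with gaps at least $L$. We call them \emph{$L$-separated visits}. Almost surely $j_{k+1}-j_k=o(j_k)$, and for large $n$ at least $n\PP(\Omega')/(3L)$ of these times lie in $[n/2,n-L]$.

\subsection{Martingale decomposition}
We follow Gordin's method \cite{Gordin}. The random variable $\Theta(\omega)=\sum_{k\ge1}\rho^{N_k(\sigma^{-k}\omega)}$ is almost surely finite. Define
\[
\chi_\omega=\sum_{k\ge1}P^{(k)}_{\sigma^{-k}\omega}g_{\sigma^{-k}\omega},\qquad m_\omega=g_\omega+\chi_\omega-\chi_{\sigma\omega}\circ T_\omega .
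\]
By \eqref{eq:gap}, $\|\chi_\omega\|\le C\Theta(\omega)$. Since $\chi_{\sigma\omega}=P_\omega(g_\omega+\chi_\omega)$, we have $P_\omega m_\omega=0$. Thus the functions $m_j=m_{\sigma^j\omega}\circ T^{(j)}_\omega$ are reverse martingale differences under $\mu_\omega$, and
\begin{equation}\label{eq:mart}
\|S_n-(S_nm)_\omega\|_\infty\le C\big(\Theta(\omega)+\Theta(\sigma^n\omega)\big).
\end{equation}

\begin{lem}\label{l:livsic}
We have $g\sim0$ if and only if $m_\omega=0$ almost surely. In that case every $u$ in \eqref{eq:cohom} equals $\chi$ up to a random constant, so $u_\omega\in\B$.
\end{lem}

\begin{proof}
If $m=0$, then clearly $g\sim0$. Conversely, let $g_\omega=u_{\sigma\omega}\circ T_\omega-u_\omega+c_\omega$. We may assume $\mu_\omega(u_\omega)=0$, and then $c=0$. The $n$th partial sum of $\chi_\omega$ telescopes to $u_\omega-P^{(n)}_{\sigma^{-n}\omega}u_{\sigma^{-n}\omega}$. By \eqref{eq:unif} and stationarity, the supremum norm of the last term tends to $0$ in probability. So $u=\chi$ and $m=0$.
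\end{proof}

\begin{lem}\label{l:Theta}
If $\EE H<\infty$, then $\EE\Theta<\infty$ and almost surely $\Theta(\sigma^n\omega)=o(\sqrt n)$.
\end{lem}

\begin{proof}
Let $r$ be the return time to $G$ and $\sigma_G$ the return map. Kac's formula $\EE f=\int_G\sum_{j=1}^{r}f\circ\sigma^j\,d\PP$ gives $\EE H=\frac12\int_Gr(r-1)\,d\PP$. So $r$ belongs to $L^2(G)$, and hence so does $\Theta^*=\sum_{k\ge0}\rho^k\,r\circ\sigma_G^{-k}$.

Grouping the terms of $\Theta$ according to the number of visits gives $\Theta(\sigma^j\omega)\le\Theta^*(\omega)$ for $\omega\in G$ and $1\le j\le r(\omega)$. Therefore $\EE\Theta\le\int_Gr\,\Theta^*d\PP<\infty$. Also $\Theta^*\circ\sigma_G^k=o(\sqrt k)$ by the ergodic theorem, and there are at most $n$ returns before time $n$.
\end{proof}

\subsection{Central limit theorem}
Assume $\EE H<\infty$. By \eqref{eq:gap}, the series in \eqref{eq:V} is dominated by $C\,\EE\Theta$, and $V=\EE\,\mu_\omega(g_\omega^2+2g_\omega\chi_\omega)$. By orthogonality,
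\[
\mu_\omega(m_\omega^2)=\mu_\omega(g_\omega^2+2g_\omega\chi_\omega)+\mu_\omega(\chi_\omega^2)-\mu_{\sigma\omega}(\chi_{\sigma\omega}^2).
\]
Taking ergodic averages and using Lemma \ref{l:Theta} gives $\EE\,\mu_\omega(m_\omega^2)=V$. By Lemma \ref{l:livsic}, $V=0$ exactly when $g\sim0$. By \eqref{eq:mart} we also have $V_n/n\to V$ almost surely.

The skew product $(\omega,z)\mapsto(\sigma\omega,T_\omega z)$ is ergodic for $\mu_\omega(dz)\PP(d\omega)$. Indeed, let $f$ be bounded and invariant. Then $\mu_\omega(f_\omega)$ is constant, and we may assume it is $0$. The $L^2(\mu_{\sigma^n\omega})$ norm of $f_{\sigma^n\omega}=P^{(n)}_\omega f_\omega$ does not depend on $n$. It tends to $0$ by \eqref{eq:unif} and density, so $f=0$.

Hence, for almost every $\omega$, $\frac1n\sum_{j<n}m_j^2\to V$ holds $\mu_\omega$-almost everywhere. Moreover, for every integer $K$,
\[
\limsup_n\frac1n\,\mu_\omega\big(\max_{j<n}m_j^2\big)\le\EE\,\mu_\omega\big(m_\omega^21_{|m_\omega|>K}\big),
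\]
so the left side is $0$. McLeish's theorem \cite[Theorem 2.3]{McL} states that the row sums of a martingale difference array converge in law to $\mathcal N(0,1)$ if the row maxima tend to $0$ in $L^2$ and the row sums of squares tend to $1$ in probability. For $V>0$ we apply it to $m_{n-1},\dots,m_0$ divided by $\sqrt{nV}$. With \eqref{eq:mart} and Lemma \ref{l:Theta}, this proves the central limit theorem.

The local theorem requires the following stronger form.

\begin{lem}\label{l:strong}
Let $\EE H<\infty$ and $V>0$. Almost surely, for all $\varphi\in\B$ and $w\in\R$,
\[
\big\|P^{(n)}_{iw/\sqrt n,\omega}\varphi-e^{-Vw^2/2}\mu_\omega(\varphi)\big\|_\infty\to0 .
\]
\end{lem}

\begin{proof}
Let $t=w/\sqrt n$ and $\varphi_j=P^{(j)}_{it,\omega}\varphi$. We first show that $\mu_{\sigma^n\omega}(\varphi_n)\to e^{-Vw^2/2}\mu_\omega(\varphi)$. For $\varphi=1$ this is the central limit theorem. If $\mu_\omega(\varphi)=0$, then $\limsup_n\|\varphi_n\|_\infty\le\|P^{(k)}_\omega\varphi\|_\infty$ for every $k$, and this bound tends to $0$.

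By \eqref{eq:morrey} it remains to show that $[\varphi_n]\to0$. We have
\[
\varphi_j=P^{(j)}_\omega\varphi+\sum_{k<j}P^{(j-k)}_{\sigma^k\omega}\big((e^{itg_{\sigma^k\omega}}-1)\varphi_k\big).
\]
So \eqref{eq:product} and \eqref{eq:gap} give, for $j\le n$,
\[
[\varphi_j]\le C_0\rho^{N_j(\omega)}[\varphi]+C|t|\,\Theta(\sigma^j\omega)\big(\|\varphi\|_\infty+\max_{k\le n}[\varphi_k]\big).
\]
By Lemma \ref{l:Theta}, $|t|\max_{j\le n}\Theta(\sigma^j\omega)\to0$. Hence $\max_{k\le n}[\varphi_k]$ stays bounded, and then $[\varphi_n]\to0$.
\end{proof}

\subsection{Large deviation principle}
No assumption on $H$ is made here. We compare $S_n$ with a sum of independent blocks, a device familiar for mixing processes (compare \cite{BD}). For integers $K,L\ge1$ put
\[
\epsilon_{K,L}(\omega)=\frac1L\sup_F\ \osc\log P^{(L)}_\omega\big(e^{F(S_L)}\big).
\]
Here $F$ runs over the $K$-Lipschitz functions $\R\to\R$, and $\osc f=\sup_{z,z'}|f(z)-f(z')|$. Clearly $\epsilon_{K,L}\le CK$.

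\begin{lem}\label{l:osc}
For each $K$, $\EE\,\epsilon_{K,L}\to0$ as $L\to\infty$.
\end{lem}

\begin{proof}
Fix $\delta\in(0,1)$ and $k\ge1$, and let $L=n+k$. Let $z_*$ be a maximum point of $\Psi=P^{(n)}_\omega(e^{F(S_n)})$. If $d(z,z_*)\le\delta$, then by (A) the preimages of $z$ and $z_*$ can be paired so that their orbits stay $C\delta$-close and their weights are comparable. Hence
\[
\Psi\ge e^{-C-CKn\delta^\alpha}\,\Psi(z_*)\,\varphi,\qquad\varphi=\max\{0,\,1-d(\cdot,z_*)/\delta\}.
\]
By \eqref{eq:gap} there are $c_\delta>0$ and $n_\delta$, independent of $z_*$ and $\omega$, such that $P^{(k)}_{\sigma^n\omega}\varphi\ge c_\delta$ whenever $N_k(\sigma^n\omega)\ge n_\delta$. In that case, since $P^{(k)}_{\sigma^n\omega}\Psi\le\Psi(z_*)$,
\[
\osc\log P^{(k)}_{\sigma^n\omega}\Psi\le C_\delta+CKn\delta^\alpha .
\]
The function $\log P^{(L)}_\omega(e^{F(S_L)})$ differs from $\log P^{(k)}_{\sigma^n\omega}\Psi$ by at most $CKk$. Therefore
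\[
\limsup_L\EE\,\epsilon_{K,L}\le CK\big(\delta^\alpha+\PP(N_k<n_\delta)\big).
\]
Let $k\to\infty$ and then $\delta\to0$.
\end{proof}

Fix $L$ and $\omega$. Let $Y_0,Y_1,\dots$ be independent, with $Y_j$ distributed as $(S_Lg)_{\sigma^{jL}\omega}$ under $\mu_{\sigma^{jL}\omega}$. We write $\mathbf E$ for their expectation. If $F$ is $K$-Lipschitz, so is $F_1(y)=\log\mathbf Ee^{F(Y_0+y)}$. Moreover $e^{F_1(y)}$ is the $\mu_{\sigma^L\omega}$-mean of $P^{(L)}_\omega(e^{F(S_L+y)})$. So for all $y$ and $z$,
\[
\big|\log P^{(L)}_\omega(e^{F(S_L+y)})(z)-F_1(y)\big|\le L\epsilon_{K,L}(\omega).
\]
Take $y=(S_{(k-1)L}g)_{\sigma^L\omega}(z)$, exponentiate, and integrate in $z$. Repeating this for each block gives
\begin{equation}\label{eq:blocks}
\big|\log\mu_\omega(e^{F(S_{kL})})-\log\mathbf Ee^{F(Y_0+\dots+Y_{k-1})}\big|\le L\sum_{j<k}\epsilon_{K,L}(\sigma^{jL}\omega).
\end{equation}

By the ergodic theorem for $\sigma^L$, the limits
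\[
\bar\epsilon_{K,L}(\omega)=\lim_k\frac1k\sum_{j<k}\epsilon_{K,L}(\sigma^{jL}\omega),\qquad
\Lambda_{L,\omega}(\theta)=\lim_k\frac1{kL}\sum_{j<k}\log\mathbf Ee^{\theta Y_j}
\]
exist almost surely for rational $\theta$. For fixed $L$, the first two $\theta$-derivatives of $\log\mathbf Ee^{\theta Y_j}$ are uniformly bounded. So $\Lambda_{L,\omega}$ exists on all of $\R$ and is differentiable. Its Lipschitz constant is bounded independently of $L$. By Lemma \ref{l:osc} there is a sequence $L_i$ such that almost surely $\bar\epsilon_{K,L_i}\to0$ for all $K$.

Let $*$ denote the Legendre transform. By the G\"artner--Ellis theorem \cite[Theorem 2.3.6]{DZ}, the bounded variables $(Y_0+\dots+Y_{k-1})/(kL)$ satisfy the large deviation principle with speed $kL$ and rate $\Lambda^*_{L,\omega}$. Let $f$ be $K$-Lipschitz. Varadhan's lemma \cite[Theorem 4.3.1]{DZ} and \eqref{eq:blocks}, with $F(y)=kLf(y/kL)$, give
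\begin{equation}\label{eq:laplace}
\limsup_n\Big|\frac1n\log\mu_\omega\big(e^{nf(S_n/n)}\big)-\sup_y\big(f(y)-\Lambda^*_{L,\omega}(y)\big)\Big|\le\bar\epsilon_{K,L}(\omega).
\end{equation}
Here we used that rounding $n$ to a multiple of $L$ changes $nf(S_n/n)$ by $O(1)$.

First take $f(y)=\theta y$. Then \eqref{eq:laplace} shows that $\Lambda(\theta)=\lim_n\frac1n\log\mu_\omega(e^{\theta S_n})$ exists and that $\Lambda_{L_i,\omega}\to\Lambda$ locally uniformly. The limit is $\sigma$-invariant, hence non-random. Put $I=\Lambda^*$. The upper bound in Theorem \ref{C} follows from Chebyshev's inequality.

Next take $f(y)=-K|y-a|$. By convex duality,
\[
\sup_y\big(f(y)-\Lambda^*_{L,\omega}(y)\big)=\min_{|\theta|\le K}\big(\Lambda_{L,\omega}(\theta)-\theta a\big).
\]
Along $L_i$ this converges to a number not smaller than $-I(a)$. On the other hand, for $\eta>0$,
\[
\mu_\omega\big(e^{-K|S_n-na|}\big)\le\mu_\omega(|S_n/n-a|<\eta)+e^{-Kn\eta}.
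\]
If $I(a)<\infty$, we choose $K>I(a)/\eta$ and obtain the lower bound.

\smallskip\noindent\emph{Zeros of $I$.}
Jensen's inequality gives $\Lambda\ge0$, so $I(0)=0$. The norms $\|P^{(n)}_\omega(e^{\theta S_n})\|_\infty$ are submultiplicative. Hence, for $|\theta|\le1$ and every $L$,
\[
\Lambda(\theta)\le\frac1L\,\EE\log\|P^{(L)}_\omega(e^{\theta S_L})\|_\infty\le\frac{|\theta|}L\,\EE\|P^{(L)}_\omega S_L\|_\infty+C_L\theta^2 .
\]
By \eqref{eq:gap}, $\EE\|P^{(L)}_\omega S_L\|_\infty\le C\sum_{k\le L}\EE\rho^{N_k}=o(L)$. So $\Lambda(\theta)=o(|\theta|)$, and $I(a)>0$ for $a\ne0$.

\smallskip\noindent\emph{Finiteness of $I$ near $0$.}
Let $g\not\sim0$. By Lemma \ref{l:livsic}, $\mu_\omega(m_\omega^2)>0$ with positive probability. The identity $P_\omega m_\omega=0$ gives
\[
P^{(k)}_\omega\big((S_km)_\omega\big)=0,\qquad P^{(k)}_\omega\big((S_km)_\omega^2\big)\ge P^{(k)}_\omega(m_\omega^2).
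\]
By \eqref{eq:unif}, for some $k$ the last function is everywhere positive with positive probability. For such $\omega$, the maximum of $(S_km)_\omega$ over the $T^{(k)}_\omega$-preimages of $z$ is a positive continuous function of $z$. So it is everywhere at least some $\eta>0$ for $\omega$ in a set $\Omega'$ of positive measure.

For almost every $\omega$, each point also has a $T_\omega$-preimage at which $m_\omega\ge0$. We choose preimages backwards in time, gaining $\eta$ at each $k$-separated visit to $\Omega'$ and losing nothing elsewhere. Thus there is $a_0>0$ such that, for large $n$, every point has a $T^{(n)}_\omega$-preimage at which $(S_nm)_\omega\ge a_0n$. Its weight is at least $p_*^n$.

Using \eqref{eq:mart} along times at which $\Theta(\sigma^n\omega)$ is bounded, we get $\Lambda(\theta)\ge a_0\theta+\log p_*$ for $\theta\ge0$. The same argument applies to $-g$. So $I\le-\log p_*$ near $0$. Being convex, $I$ is continuous there, and the formula for $\mu_\omega(S_n>n\delta)$ follows.

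\subsection{Bounded hitting times}
Let $H$ be bounded and $V>0$. In this case the usual perturbative argument applies. Choose $L$ such that $C_0\rho^{N_L}\le1/4$ almost surely. If $\mu_\omega(\varphi)=1$ and $[\varphi]\le1$, then $\|\varphi\|\le C$. So there is $\theta_0>0$ such that, for all such $\varphi$,
\[
\|P^{(j)}_{\theta,\omega}\varphi-P^{(j)}_\omega\varphi\|\le1/4\qquad(j\le L,\ \theta\in\mathbb C,\ |\theta|<\theta_0).
\]
Then the mean of $P^{(j)}_{\theta,\omega}\varphi$ has modulus at least $3/4$, and $[P^{(L)}_{\theta,\omega}\varphi]\le1/2$. After division by its mean, $P^{(L)}_{\theta,\omega}\varphi$ again satisfies the conditions imposed on $\varphi$. Starting from $\varphi=1$, we see that $\mu_\omega(e^{\theta S_n})\ne0$ for all $n$.

Thus $\Pi_n(\theta)=\log\mu_\omega(e^{\theta S_n})$ is holomorphic for $|\theta|<\theta_0$, with $\Pi_n(0)=0$ and $\operatorname{Re}\Pi_n\le Cn$. The Borel--Carath\'eodory inequality gives $|\Pi_n|\le Cn$ for $|\theta|\le\theta_0/2$. By Vitali's theorem, $\Lambda$ is analytic near $0$, with $\Lambda'(0)=0$ and $\Lambda''(0)=\lim V_n/n=V$. Hence $I$ is analytic and strictly convex near $0$.

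We also get $\Pi_n(it)=-V_nt^2/2+O(n|t|^3)$. So there is $c>0$ such that, for large $n$,
\[
\big|\mu_\omega\big(e^{iwS_n/\sqrt{V_n}}\big)-e^{-w^2/2}\big|\le Cn^{-1/2}|w|^3e^{-w^2/4}\qquad(|w|\le c\sqrt n).
\]
Esseen's smoothing inequality \cite[XVI.3]{Feller} gives the rate in Theorem \ref{Bthm}. This completes the proof of Theorem \ref{t:BC}.\qed

\subsection{Decay of the twisted cocycle}
The next inequality is useful because its constant depends only on the final point of the orbit segment.

\begin{lem}\label{l:LY}
There are $\gamma\in(0,1)$ and a finite random variable $R\ge1$ such that almost surely, for all $t\in\R$, $n\ge0$ and $\varphi\in\B$,
\[
[P^{(n)}_{it,\omega}\varphi]\le R(\sigma^n\omega)\big(\gamma^n[\varphi]+|t|\,\|\varphi\|_\infty\big).
\]
\end{lem}

\begin{proof}
Choose $L$ and $\gamma$ with $C_0^{1/L}\rho^{\PP(G)}<\gamma<1$. By \eqref{eq:product} and \eqref{eq:gap}, for $j\le L$,
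\[
[P^{(j)}_{it,\omega}\varphi]\le C_0\rho^{N_j(\omega)}\big([\varphi]+C_L|t|\,\|\varphi\|_\infty\big).
\]
Divide $[-n,0]$ into blocks of length $L$, starting from the right, the leftmost block being possibly shorter. With $a_k(\omega)=C_0^{1+k/L}\rho^{N_k(\sigma^{-k}\omega)}$, iteration gives
\[
[P^{(n)}_{it,\sigma^{-n}\omega}\varphi]\le a_n(\omega)[\varphi]+C_L|t|\,\|\varphi\|_\infty\sum_{k\le n}a_k(\omega).
\]
The ergodic theorem shows that $\sup_k\gamma^{-k}a_k<\infty$ almost surely.
\end{proof}

Let $b_n(\omega)$ be the norm of $P^{(n)}_{it,\sigma^{-n}\omega}$ as an operator from $\B$ to $\Ci^0(M)$.

\begin{lem}\label{l:eigen}
If $t\notin\mathcal U_g$, then $b_n\to0$ almost surely.
\end{lem}

\begin{proof}
Let $\mathscr O_\omega$ be the set of sequences $(\psi_k)_{k\ge0}$ in $\Ci^0(M)$ such that for all $k$,
\[
\|\psi_k\|_\infty\le1,\qquad[\psi_k]\le|t|R(\sigma^{-k}\omega),\qquad P^{(1)}_{it,\sigma^{-k-1}\omega}\psi_{k+1}=\psi_k .
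\]
This set contains $0$, is compact in the product topology, and has a measurable graph over $\Omega$. Put $d(\omega)=\max_{\mathscr O_\omega}\|\psi_0\|_{L^2(\mu_\omega)}$. Over a complete probability space, a measurable subset of the product with a Polish space has a measurable projection and a measurable section over that projection \cite[Theorems III.22 and III.23]{CV}. So $d$ is measurable, and maximizers can be chosen measurably.

The shift maps $\mathscr O_\omega$ into $\mathscr O_{\sigma^{-1}\omega}$, and the twisted operators do not increase $L^2$ norms. So $d(\omega)\le d(\sigma^{-1}\omega)$, and $d$ is almost surely constant.

Suppose that $b_n\not\to0$ on a set of positive measure. For $\omega$ in this set, choose $n_j\to\infty$ and $\|\varphi_j\|\le1$ such that $\|P^{(n_j)}_{it,\sigma^{-n_j}\omega}\varphi_j\|_\infty$ is bounded below. By Lemma \ref{l:LY} and a diagonal argument, the limits $\psi_k=\lim_jP^{(n_j-k)}_{it,\sigma^{-n_j}\omega}\varphi_j$ exist in $\Ci^0(M)$ along a subsequence. They form an element of $\mathscr O_\omega$ with $\psi_0\ne0$. So $d>0$.

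For almost every $\omega$, a maximizer has $\|\psi_k\|_{L^2(\mu_{\sigma^{-k}\omega})}=d$ for all $k$. A conditional expectation preserves the $L^2$ norm of a function only if it fixes the function. Therefore
\begin{equation}\label{eq:orbit}
e^{it(S_kg)_{\sigma^{-k}\omega}}\,\psi_k=\psi_0\circ T^{(k)}_{\sigma^{-k}\omega}.
\end{equation}
If $(\psi'_k)$ is a second maximizer, possibly the same one, then $\psi_0\overline{\psi_0'}=P^{(k)}_{\sigma^{-k}\omega}(\psi_k\overline{\psi'_k})$. Hence
\[
[\psi_0\overline{\psi'_0}]\le2C_0|t|\,\rho^{N_k(\sigma^{-k}\omega)}R(\sigma^{-k}\omega).
\]
The right side tends to $0$ along a subsequence, so $\psi_0\overline{\psi'_0}$ is constant. Thus $|\psi_0|\equiv d$, and $\psi_0$ is unique up to a constant factor of modulus one.

Let $\psi_\omega=\psi_0/d$ for a measurable choice of maximizer. The shifted sequence is a maximizer for $\sigma^{-1}\omega$. So \eqref{eq:orbit} with $k=1$ gives \eqref{eq:eigen}, and $t\in\mathcal U_g$.
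\end{proof}

\begin{proof}[Proof of Theorem \ref{t:L}]
By compactness it suffices to treat a neighbourhood of a given $t\notin\mathcal U_g$. Put $R'=(3+|t|)R$. Lemma \ref{l:LY} gives $\|P^{(n)}_{it',\omega}\|\le R'(\sigma^n\omega)$ for $|t'-t|\le1$, and
\[
\|P^{(n+k)}_{it,\sigma^{-n-k}\omega}\|\le R'(\omega)\big(\gamma^kR'(\sigma^{-k}\omega)+b_n(\sigma^{-k}\omega)\big).
\]
Let $n\to\infty$, using Lemma \ref{l:eigen}, and then let $k\to\infty$ along a suitable subsequence. We find that $\|P^{(n)}_{it,\sigma^{-n}\omega}\|\to0$ almost surely. Hence $\|P^{(n)}_{it,\omega}\|\to0$ in probability.

We can therefore choose $K$, and then $L$, so that
\[
\Omega'=\big\{R'\le K,\ \|P^{(L)}_{it,\omega}\|\le1/(4K)\big\}
\]
has positive measure. The map $t'\mapsto P^{(L)}_{it',\omega}$ is continuous in norm, uniformly in $\omega$. So $\|P^{(L)}_{it',\omega}\|\le1/(2K)$ on $\Omega'$ for all $t'$ in a neighbourhood of $t$.

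Let $j_1<j_2<\cdots$ be the $L$-separated visits to $\Omega'$, and cut $[0,n]$ at the times $j_k+L$. On each complete piece the cocycle has norm at most $K\cdot1/(2K)=1/2$. The remaining piece has length $o(n)$, and the one-step norms are uniformly bounded. Hence $\|P^{(n)}_{it',\omega}\|\le2^{-n\PP(\Omega')/(3L)}e^{o(n)}$, uniformly for $t'$ in the neighbourhood.
\end{proof}

\subsection{Local central limit theorem}
Assume $\EE H<\infty$ and $V>0$. When $H$ is unbounded, the uniform perturbation argument at $t=0$ is not available. We obtain the required Gaussian bound from the conditional variance instead.

\begin{lem}\label{l:gauss}
There are $\delta,c,C>0$ such that almost surely, for all large $n$,
\[
\|P^{(n)}_{it,\omega}\varphi\|_\infty\le Ce^{-cnt^2}\|\varphi\|\qquad(|t|\le\delta,\ \varphi\in\B).
\]
\end{lem}

\begin{proof}
Fix $K$ with $\PP(R\le K)>0$. For $t\ne0$ put
\[
\|\varphi\|_t=\max\Big\{\|\varphi\|_\infty,\ \frac{[\varphi]}{4K|t|}\Big\}.
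\]
By \eqref{eq:morrey} there is $K'$ such that $\|\varphi\|_t\le1$ implies $\osc\varphi\le K'|t|$.

Given $L$ and $\omega$, define the seminorm $\sd_z$ by $\sd_z(f)^2=P^{(L)}_\omega(|f|^2)(z)-|P^{(L)}_\omega f(z)|^2$. We have
\[
1-|P^{(L)}_{i/\sqrt L,\omega}1(z)|^2=\sd_z\big(e^{iS_L/\sqrt L}\big)^2\le\sd_z(S_L)^2/L .
\]
So Lemma \ref{l:strong} gives $\inf_z\sd_z(S_L)\to\infty$ almost surely. Fix $L$ such that $K\gamma^L\le1/4$ and
\[
\Omega'=\big\{R\le K,\ \inf_z\sd_z(S_L)\ge2K'+4\big\}
\]
has positive measure.

Let $\omega\in\Omega'$ and $\|\varphi\|_t\le1$. Suppose first that $|\varphi(z_*)|\ge1/2$ for some $z_*$. The function $e^{itS_L}\varphi$ differs from $\varphi(z_*)(1+itS_L)$ by at most $K'|t|+C_Lt^2$. Hence, for all $z$ and $|t|\le\delta:=\min\{1/2,1/C_L\}$,
\[
\sd_z(e^{itS_L}\varphi)\ge(K'+2)|t|-K'|t|-C_Lt^2\ge|t| .
\]
It follows that $\|P^{(L)}_{it,\omega}\varphi\|^2_\infty\le1-t^2$. This also holds if $\|\varphi\|_\infty\le1/2$. If in addition $j\ge L$ and $\sigma^j\omega\in\Omega'$, Lemma \ref{l:LY} gives $[P^{(j)}_{it,\omega}\varphi]\le2K|t|$. Altogether,
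\begin{equation}\label{eq:small}
\|P^{(j)}_{it,\omega}\varphi\|_t\le\sqrt{1-t^2}\,\|\varphi\|_t\qquad(j\ge L,\ \ \omega,\sigma^j\omega\in\Omega').
\end{equation}

Now let $\omega$ be typical, $n$ large and $n^{-1/2}\le|t|\le\delta$. Let $j_1<\dots<j_k$ be the $L$-separated visits to $\Omega'$ in $[n/2,n]$, so that $k\ge n\PP(\Omega')/(3L)$. Since $\gamma^{n/2}\sqrt n\le1$, Lemma \ref{l:LY} gives $\|P^{(j_1)}_{it,\omega}\varphi\|_t\le\|\varphi\|$. By \eqref{eq:small},
\[
\|P^{(n)}_{it,\omega}\varphi\|_\infty\le(1-t^2)^{(k-1)/2}\|\varphi\|.
\]
For $|t|<n^{-1/2}$ the trivial bound $\|\varphi\|_\infty$ suffices.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:local}]
If $t\in\mathcal U_g$, then $\|P^{(n)}_{it,\omega}\psi_\omega\|_\infty=1$ for all $n$. By Lemma \ref{l:gauss}, the group $\mathcal U_g$ meets $[-\delta,\delta]$ only in $0$, so it is discrete. We decrease $\delta$ so that the $\delta$-neighbourhoods of its points are disjoint.

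Let $\phi_n(t)=\mu_\omega(e^{itS_n})$. Fourier inversion gives
\[
\sqrt{2\pi nV}\,\mu_\omega\big(F(S_n-a)\big)=\sqrt{\frac{nV}{2\pi}}\int\hat F(t)e^{-ita}\phi_n(t)\,dt .
\]
By Theorem \ref{t:L}, the part of this integral outside the neighbourhoods is exponentially small, uniformly in $a$. Only finitely many neighbourhoods meet the support of $\hat F$.

Fix $t_0\in\mathcal U_g$, with its solution $\psi,\kappa$ of \eqref{eq:eigen}. Then
\[
\phi_n(t_0+t)=\Big(\prod_{j<n}\kappa_{\sigma^j\omega}\Big)\,\mu_{\sigma^n\omega}\big(\psi_{\sigma^n\omega}\,P^{(n)}_{it,\omega}\overline{\psi_\omega}\big).
\]
Put $t=w/\sqrt n$. By Lemma \ref{l:strong},
\[
\hat F(t_0+t)\phi_n(t_0+t)-\hat F(t_0)e^{-Vw^2/2}\Gamma_{n,\omega}(t_0)\to0\quad\text{for every }w .
\]
By Lemma \ref{l:gauss}, this difference is dominated by a fixed Gaussian function of $w$ on $|w|\le\delta\sqrt n$. So, up to an error that tends to $0$ uniformly in $a$, the neighbourhood of $t_0$ contributes
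\[
\hat F(t_0)e^{-it_0a}\,\Gamma_{n,\omega}(t_0)\sqrt{\frac V{2\pi}}\int_\R e^{-\frac{iwa}{\sqrt n}-\frac{Vw^2}2}dw
=\hat F(t_0)e^{-it_0a}\,\Gamma_{n,\omega}(t_0)\,e^{-\frac{a^2}{2nV}}.
\]
Summing over $t_0$ completes the proof.
\end{proof}

\appendix
\section{The hitting time condition}\label{app}

\subsection*{Small noise}
Let $(E_0,\tau_0)$ be a single pair with $\tau_0\not\sim0$. Choose $\lambda$ and $A$ so that they are valid in a $\Ci^1$ neighbourhood of it. By Theorem \ref{A} for a one-point space $\Omega$, inequality \eqref{eq:G} holds for some $\ell$. It is strict, so it persists for every random map that satisfies \eqref{eq:standing} and is uniformly $\Ci^1$-close to $(E_0,\tau_0)$. For such maps $\PP(G_\ell)=1$ and $H=0$.

This covers the setting of \cite{CNW}. Partial captivity implies $\tau_0\not\sim0$ (see \cite[Appendix A]{CNW}), and the Sobolev observables used there are H\"older. Condition (L) forces $\mathcal U_g=\{0\}$, which is case (1) of Theorem \ref{D}.

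\subsection*{Independent noise}
Suppose that the pairs $(E_{\sigma^j\omega},\tau_{\sigma^j\omega})$ are independent. The event $G_\ell$ depends on $\ell$ consecutive pairs, so $\PP(H\ge k\ell)\le(1-\PP(G_\ell))^k$. Thus $\EE H<\infty$ whenever $\tau\not\sim0$.

This can happen even if none of the individual maps is ergodic. Let $E_\omega(x)=2x$ on $\Sone$, and choose $\tau_\omega$ independently between $0$ and $\cos4\pi x-\cos2\pi x$. Both functions are coboundaries. For a word consisting of $\ell-1$ copies of the first followed by the second, two slopes differ by $2\pi|\sin\pi x|$. So $\PP(G_\ell)>0$ for large $\ell$.

\subsection*{Sharpness}
The following example is in the spirit of the one for expanding on average cocycles in \cite{DHS}. Let $\sigma$ be the shift on $\{0,1\}^\Z$. Let $\PP$ be the stationary renewal measure for which the gap between consecutive ones equals $k$ with probability proportional to $k^{-3}$. Put
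\[
E_\omega(x)=2x,\qquad\tau_\omega(x)=\omega_0\cos2\pi x,\qquad g(x,s)=\cos2\pi s .
\]
Then $\mu_\omega$ is Lebesgue measure, and we can take $\lambda=2$ and $A=3\pi$.

Suppose $\omega_2=1$, and group the branches of $E^{(3)}_\omega$ according to their first backward step. The mean slopes of the two groups are $\pm\pi\sin\pi x$. Since $2\pi>4A\lambda^{-3}$, we have $\omega\in G_3$. Hence $\tau\not\sim0$. For $G=G_3$ we get $\PP(H>n)=O(1/n)$, so $\EE H^\eta<\infty$ for every $\eta\in(0,1)$.

Let $n_1<n_2<\cdots$ be the positive renewal times and $r_j=n_{j+1}-n_j$. Almost surely $n_j=O(j)$, and $\limsup_jr_j/\sqrt j=\infty$ by the second Borel--Cantelli lemma. The fibre coordinate does not move between times $n_j+1$ and $n_{j+1}$. So $S_{n_{j+1}+1}-S_{n_j+1}$ has the law of $r_j\cos2\pi s$ with $s$ uniform. Therefore, for almost every $\omega$, the sequence $S_n/\sqrt n$ is not even tight under $\mu_\omega$.

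\begin{thebibliography}{99}

\bibitem{Auer} M. Auer, \emph{Quenched limit theorems via mixing of all orders for random dynamical systems}, arXiv:2605.30964.

\bibitem{AGY} A. Avila, S. Gou\"ezel and J.-C. Yoccoz, \emph{Exponential mixing for the Teichm\"uller flow}, Publ. Math. IH\'ES \textbf{104} (2006), 143--211.

\bibitem{BL} J. Bergh and J. L\"ofstr\"om, \emph{Interpolation spaces}, Springer, 1976.

\bibitem{BD} W. Bryc and A. Dembo, \emph{Large deviations and strong mixing}, Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{32} (1996), 549--569.

\bibitem{BE} O. Butterley and P. Eslami, \emph{Exponential mixing for skew products with discontinuities}, arXiv:1405.7008.

\bibitem{CV} C. Castaing and M. Valadier, \emph{Convex analysis and measurable multifunctions}, Lecture Notes in Math. 580, Springer, 1977.

\bibitem{CF1} R. Castorrini and K. Fernando, \emph{Limit theorems for toral partially hyperbolic endomorphisms}, arXiv:2507.05959.

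\bibitem{CF2} R. Castorrini and K. Fernando, \emph{Dolgopyat estimate for partially hyperbolic systems: limit theorems and exponential mixing}, arXiv:2611.06314.

\bibitem{CH} J. Chen and H. Hu, \emph{The spectral gap for transfer operators of torus extensions over expanding maps}, arXiv:1503.02232.

\bibitem{CNW} Y. M. Chung, Y. Nakano and J. Wittsten, \emph{Quenched limit theorems for random U(1) extensions of expanding maps}, arXiv:2104.01606.

\bibitem{CN} H. Crimmins and Y. Nakano, \emph{A spectral approach to quenched linear and higher-order response for partially hyperbolic dynamics}, arXiv:2105.11188.

\bibitem{DZ} A. Dembo and O. Zeitouni, \emph{Large deviations techniques and applications}, 2nd ed., Springer, 1998.

\bibitem{DD} J. DeWitt and D. Dolgopyat, \emph{Conservative coexpanding on average diffeomorphisms}, arXiv:2503.06855.

\bibitem{DPV} E. Di Nezza, G. Palatucci and E. Valdinoci, \emph{Hitchhiker's guide to the fractional Sobolev spaces}, Bull. Sci. Math. \textbf{136} (2012), 521--573.

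\bibitem{D98} D. Dolgopyat, \emph{On decay of correlations in Anosov flows}, Ann. of Math. \textbf{147} (1998), 357--390.

\bibitem{D02} D. Dolgopyat, \emph{On mixing properties of compact group extensions of hyperbolic systems}, Israel J. Math. \textbf{130} (2002), 157--205.

\bibitem{DH} D. Dolgopyat and Y. Hafouta, \emph{Local limit theorems for expanding maps}, arXiv:2407.08690.

\bibitem{DFGV} D. Dragi\v cevi\'c, G. Froyland, C. Gonz\'alez-Tokman and S. Vaienti, \emph{A spectral approach for quenched limit theorems for random expanding dynamical systems}, arXiv:1705.02130.

\bibitem{DHS} D. Dragi\v cevi\'c, Y. Hafouta and J. Sedro, \emph{A vector-valued almost sure invariance principle for random expanding on average cocycles}, J. Stat. Phys. \textbf{190} (2023).

\bibitem{DS} D. Dragi\v cevi\'c and J. Sedro, \emph{Quenched limit theorems for expanding on average cocycles}, arXiv:2105.00548.

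\bibitem{Faure} F. Faure, \emph{Semiclassical origin of the spectral gap for transfer operators of a partially expanding map}, Nonlinearity \textbf{24} (2011), 1473--1498.

\bibitem{Feller} W. Feller, \emph{An introduction to probability theory and its applications}, Vol. II, 2nd ed., Wiley, 1971.

\bibitem{Gordin} M. I. Gordin, \emph{The central limit theorem for stationary processes}, Soviet Math. Dokl. \textbf{10} (1969), 1174--1176.

\bibitem{Gou} S. Gou\"ezel, \emph{Local limit theorem for nonuniformly partially hyperbolic skew-products, and Farey sequences}, arXiv:math/0703670.

\bibitem{HK} Y. Hafouta and Y. Kifer, \emph{Nonconventional limit theorems and random dynamics}, World Scientific, 2018.

\bibitem{Kifer} Y. Kifer, \emph{Limit theorems for random transformations and processes in random environments}, Trans. Amer. Math. Soc. \textbf{350} (1998), 1481--1518.

\bibitem{McL} D. L. McLeish, \emph{Dependent central limit theorems and invariance principles}, Ann. Probab. \textbf{2} (1974), 620--628.

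\bibitem{NTW} Y. Nakano, M. Tsujii and J. Wittsten, \emph{The partial captivity condition for U(1) extensions of expanding maps on the circle}, arXiv:1511.03817.

\bibitem{NW} Y. Nakano and J. Wittsten, \emph{On the spectra of quenched random perturbations of partially expanding maps on the torus}, Nonlinearity \textbf{28} (2015), 951--1002.

\bibitem{Tsujii} M. Tsujii, \emph{Decay of correlations in suspension semi-flows of angle-multiplying maps}, Ergodic Theory Dynam. Systems \textbf{28} (2008), 291--317.

\end{thebibliography}

\end{document}
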